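\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\ray[2]{\langle #1,#2\rangle}
\newcommand\seg[2]{\mathopen{]}#1,#2\mathclose{[}}

\begin{document}

\title{The fundamental theorem of chronogeometry in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 51B20, 83C75.}
\keywords{fundamental theorem of chronogeometry; general relativity; lightlikeness preserving mapping; conformal mapping}

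\begin{abstract}
We classify mappings between curved spacetimes that take lightlike pairs of events to lightlike pairs. The mappings need not be continuous, injective, surjective, or compatible with the direction of time. Suppose that the domain is a simple spacetime of dimension at least $4$ (every event of a spacetime has simple neighborhoods) and that the target is strongly causal without null cut points. Then at least one of the following is true.
\begin{enumerate}
\item The mapping is an injective, totally umbilic conformal immersion.
\item After one event is removed from the domain, the range lies in a light cone.
\item After one light ray is removed from the domain, the range lies in a light ray.
\end{enumerate}
For an arbitrary domain of dimension at least $4$ and an arbitrary strongly causal target, we prove that the mapping is smooth and conformal off a closed nowhere dense set unless its range is covered by countably many light cones. The exceptional set cannot be dispensed with.
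\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{Short description of the results}
In this paper a \emph{spacetime} is a connected, second countable, time-oriented smooth Lorentzian manifold, and its points are called \emph{events}. The causal and chronological relations are written $\le$ and $\ll$, and $x<y$ stands for $x\le y$, $x\ne y$. A \emph{light ray} is the image of an inextendible null geodesic. The \emph{light cone} with vertex $x$ is the union of the light rays through $x$.

Two events $x,y$ of a strongly causal spacetime are \emph{lightlike}, $x\sim y$, if they coincide or are joined by exactly one causal curve, up to parametrization. That curve is then a null geodesic. For example, $x$ is lightlike to every event that a light signal from $x$ reaches before its cut point. A mapping $\phi$ \emph{preserves lightlikeness} if
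\[
x\sim y\ \Longrightarrow\ \phi(x)\sim\phi(y).
\]

The fundamental theorem of chronogeometry \cite{Al} (see also \cite{Ze}) says that a bijection of Minkowski spacetime of dimension at least $3$ that preserves lightlikeness in both directions is a Poincar\'e transformation composed with a dilation. Lester \cite{Le2} proved a local version, and de Seguins Pazzis and \v{S}emrl \cite{SS} treated continuous mappings that preserve lightlikeness in one direction. Mori and \v{S}emrl removed all remaining assumptions.

\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{flat}
Let $\phi$ be a lightlikeness preserving mapping of the $4$-dimensional Minkowski spacetime into itself. Then $\phi$ is a Poincar\'e transformation composed with a dilation, or it maps the complement of an event into a light cone, or it maps the complement of a light ray into a light ray.
\end{theorem}

The counterpart of Alexandrov's theorem in general relativity is due to Hawking, King and McCarthy \cite{HKM} and Malament \cite{Ma}. The former showed that a homeomorphism that preserves null geodesics in both directions is a smooth conformal diffeomorphism. Malament obtained the same conclusion for a bijection between distinguishing spacetimes that preserves $\ll$ in both directions. Related results appear in \cite{Lev,Mi1,Pe}. Each of them starts from a bijection. Our aim is to prove the theorem for curved spacetimes under an assumption as weak as that of Theorem \ref{flat}.

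We call a spacetime \emph{cut-free} if it is strongly causal and all its light rays are achronal. In such a spacetime, two events are lightlike exactly when they lie on a common light ray. Minkowski, de Sitter and (simply connected) anti-de Sitter spacetimes are examples. A cut-free spacetime is \emph{simple} if it is globally hyperbolic and any two events have a common chronological past and a common chronological future. Minkowski spacetime is simple, and every event of every spacetime has arbitrarily small simple neighborhoods.

A mapping is \emph{standard} if it is a smooth conformal immersion that takes null geodesics to null geodesics, up to parametrization. The last condition says that the second fundamental form vanishes on null vectors, that is, the immersion is totally umbilic. Between spacetimes of equal dimension, the standard mappings are the conformal local diffeomorphisms.

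\begin{theorem}\label{main1}
Let $M$ be a simple spacetime of dimension $n\ge4$ and $N$ a cut-free spacetime of any dimension. If $\phi\colon M\to N$ preserves lightlikeness, then at least one of the following is true.
\begin{enumerate}
\item The mapping $\phi$ is standard and injective.
\item For some $r\in M$, the set $\phi(M\setminus\{r\})$ lies in a light cone.
\item For some light ray $\ell\subset M$, the set $\phi(M\setminus\ell)$ lies in a light ray.
\end{enumerate}
\end{theorem}

In view of Liouville's theorem on conformal mappings, Theorem \ref{flat} is the special case in which $M$ and $N$ are the $4$-dimensional Minkowski spacetime.

The second theorem puts no condition on the geometry of $M$ and allows cut points in $N$. It therefore applies to the Schwarzschild spacetime and to all Robertson--Walker spacetimes, for instance. We say that $\phi\colon M\to N$ \emph{locally preserves lightlikeness} if every event has a neighborhood $U$ such that the endpoints of each null geodesic segment in $U$ have lightlike images. Every standard mapping has this property.

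\begin{theorem}\label{main2}
Let $M$ be a spacetime of dimension $n\ge4$ and $N$ a strongly causal spacetime of any dimension. If $\phi\colon M\to N$ locally preserves lightlikeness, then at least one of the following is true.
\begin{enumerate}
\item The mapping $\phi$ is standard outside a closed nowhere dense set $\Sigma$, which is locally contained in the union of two achronal Lipschitz hypersurfaces. We can take $\Sigma=\emptyset$ if $N$ is cut-free, or if $\phi$ is nondecreasing along null geodesics.
\item The range of $\phi$ is covered by countably many light cones. If $N$ is cut-free, then moreover every event has a simple neighborhood on which $\phi$ satisfies (2) or (3) of Theorem \ref{main1}.
\end{enumerate}
\end{theorem}

Light cones have measure zero, so we obtain the following.

\begin{corollary}
Let $\phi$ be as in Theorem \ref{main2}. If $\phi$ is surjective, or merely if $\phi(M)$ is not a set of measure zero, then $\dim N=n$ and $\phi$ is a conformal local diffeomorphism on a dense open subset of $M$.
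\end{corollary}

The set $\Sigma$ can be nonempty even for a surjection of a globally hyperbolic spacetime onto itself (Example \ref{einstein}).

\subsection{Flat versus curved spacetimes}
The proof in \cite{MS} is written in terms of $2\times2$ hermitian matrices. Its authors note that most of it carries over to flat spacetimes of higher dimension. It uses the conformal group, surfaces ruled by two families of light rays, and Wigner's theorem. These tools are not available for a general metric, and we work instead with transversality and the causal order. The proofs below do not use Theorem \ref{flat}.

Several ideas come from earlier work. From \cite{MS} we take the two degenerate types and the plan of studying $\phi$ on the boundary of a causal diamond. Lemma \ref{coloring} replaces the computation with circles on the Bloch sphere made there. The mappings induced on the light rays through an event appear in \cite{SS}. The index $t$ of Section \ref{basic} is modeled on the Maslov index (see \cite{CN}). The passage from monotonicity to smoothness in Claim \ref{smoothrays} follows Hawking's method \cite{HKM}.

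\subsection{Structure of the paper}
Section \ref{basic} collects the facts on light rays that we need. In Section \ref{standard} we prove Theorem A, which describes the preservers that never send a timelike pair to a lightlike pair. All other preservers are described by Theorem B. It is stated in Section \ref{degenerate}, where Theorems \ref{main1} and \ref{main2} are deduced, and proved in Section \ref{proofB}.

\subsection{Further research directions}
Theorem A is valid for $n=3$, but our proof of Theorem B is not, because Lemma \ref{coloring} uses $n\ge4$. When $N$ has cut points, we do not know whether the degenerate mappings are still locally of the two types in Theorem \ref{main1}. Nor do we know whether $\Sigma$ can be nonempty when $N$ is globally hyperbolic with a noncompact Cauchy surface.

\section{Basic concepts}\label{basic}
We use elementary causality theory as presented in \cite{HE,Mi2}, with the usual symbols $I^\pm$ and $J^\pm$. We put $I(a,c)=I^+(a)\cap I^-(c)$ and $J(a,c)=J^+(a)\cap J^-(c)$. Recall that $\ll$ is open, and that each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$. The endpoints of a causal curve that is not a null geodesic, such as a broken null geodesic, are related by $\ll$. Every statement has a \emph{dual}, obtained by reversing time. From now on ``ray'' means light ray.

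\subsection{Lightlike pairs}
Let $N$ be strongly causal. For $U\in N$ put $\cC_U=\{V\in N: V\sim U\}$, a subset of the light cone with vertex $U$. Distinct lightlike events $U,V$ lie on exactly one ray, denoted by $\ray UV$. For $U<V$ we define
\[
t(U,V)=-t(V,U)=\begin{cases}1,&U\sim V,\\ 2,&U\not\sim V,\end{cases}
\]
and we put $t(U,V)=0$ if $U,V$ are equal or causally unrelated.

\begin{lemma}\label{target}
Let $U,V,W,A,C\in N$.
\begin{enumerate}
\item[(a)] If $U\le V\le W$ and $U\sim W$, then $V$ lies on the null segment from $U$ to $W$, and $U\sim V\sim W$.
\item[(b)] If $U,V,W$ are pairwise lightlike and $V\ne U\ne W$, then $\ray UV=\ray UW$. Hence a set of pairwise lightlike events lies on one ray.
\item[(c)] If $U\sim V\sim W$ and $U\not\sim W$, then $t(U,W)=t(U,V)+t(V,W)$.
\item[(d)] Let $A\not\sim C$ and let $L$ be a ray through $A$. Then $L\cap\cC_A\cap\cC_C$ is covered by two rays through $C$. If $C\notin L$, it has at most two points.
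\item[(e)] Let $N$ be cut-free. Then any two points of a ray are lightlike, and distinct rays meet at most once. An event outside a ray is lightlike to at most one point of it. If $A\not\sim C$, then distinct points of $\cC_A\cap\cC_C$ are not lightlike.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), concatenate causal curves from $U$ to $V$ and from $V$ to $W$, and use uniqueness. Pairwise lightlike events are linearly ordered, so (b) follows from (a).

In (c), both sides equal $\pm2$ if $V$ is between $U$ and $W$ in the causal order. Otherwise the right side is $0$, and $U,W$ are causally unrelated by (a).

In (d), two points of the set on the same side of $A$ are lightlike by (a). By (b) they lie on the same ray through $C$, and this ray is $L$ if the points are distinct.

For (e), a second causal curve between two points of a ray could be prolonged along the ray to a causal curve that is not a null geodesic. This contradicts achronality. The remaining assertions follow from this and (b).
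\end{proof}

\subsection{Simple spacetimes}
A sufficiently small diamond $I(a,c)$ in a convex normal neighborhood is a simple spacetime. In a strongly causal spacetime it can be chosen causally convex, and then its lightlikeness relation is the induced one.

Let $M$ be simple, with metric $g$. The relation $\le$ is closed, and the boundary of $I^\pm(x)$ is the achronal set $\cC_x\cap J^\pm(x)$. So a continuous curve that enters or leaves $I^\pm(x)$ meets $\cC_x$. We call $(a,c)$ a \emph{timelike pair} if $a\ll c$, and we call causally unrelated events \emph{spacelike}. By Lemma \ref{target}(a), events of $\cC_x\setminus\{x\}$ that lie on the same side of $x$ and on different rays through $x$ are spacelike.

\begin{lemma}\label{sigma}
Near a pair of distinct lightlike events, the relation $x\sim y$ is given by an equation $\sigma(x,y)=0$ with $\sigma$ smooth. On this hypersurface, the gradient of $\sigma$ in either variable is a nonzero vector tangent to $\ray xy$.
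\end{lemma}

\begin{proof}
An achronal ray has no conjugate points \cite[Proposition 4.5.12]{HE}. Hence we can solve $\exp_xv=y$ smoothly for $v$ near the given pair and put $\sigma(x,y)=g(v,v)$. The gradients are given by the Gauss lemma, and $\sigma=0$ implies $x\sim y$. If $\sigma(x,y)\ne0$, a small timelike displacement of $y$ makes $\sigma$ vanish. Then $x\not\sim y$, because each half of $\cC_x$ is achronal.
\end{proof}

Two nonproportional null vectors are never orthogonal. Three pairwise nonproportional null vectors are linearly independent, and the null directions in their span form a circle.

For an affinely parametrized ray $\gamma$, let $O_\gamma$ be the set of $z\notin\gamma$ that are lightlike to a point of $\gamma$. That point is unique, and we write it as $\gamma(\tau_\gamma(z))$. By the implicit function theorem, $O_\gamma$ is open and $\tau_\gamma$ is smooth. The gradient of $\tau_\gamma$ at $z$ is a nonzero vector tangent to the ray joining $z$ to $\gamma$.

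\subsection{Diamonds}
Let $M$ be simple of dimension $n\ge3$ and let $a\ll c$. Put $\cS=\cS_{a,c}=\cC_a\cap\cC_c$. Every ray through $a$ leaves the compact set $J(a,c)$, so it meets $\cS$. It does so exactly once, at an event $p$ with $a<p<c$. By Lemma \ref{sigma}, this identifies $\cS$ homeomorphically with the $(n-2)$-sphere of rays through $a$. The same is true at $c$.

Write $\seg xy$ for an open null segment, and set
\[
\cX=\bigcup_{p\in\cS}\seg ap,\qquad \cY=\bigcup_{p\in\cS}\seg pc .
\]
For $x$ in $\seg ap$ or $\seg pc$ we write $[x]=p$. By Lemma \ref{target}(a), the events that precede $p$ on $\ray pc$ are not in $J^+(a)$. Thus $\cY$ consists of the events of $\cC_c\cap I^+(a)$ that precede $c$, and dually for $\cX$. In particular, $\cS_{b,c}\subset\cY$ and $\cS_{a,b}\subset\cX$ for $b\in I(a,c)$.

\begin{lemma}\label{diamond}
The following statements and their duals hold.
\begin{enumerate}
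\item[(a)] If $x\in\seg ap$, then $\cS_{x,c}$ consists of $p$ and one point of each segment $\seg qc$, $q\in\cS\setminus\{p\}$.
\item[(b)] If $z\ll c$ is spacelike to $a$, then $\cS_{z,c}$ meets both $I^+(a)$ and $M\setminus J^+(a)$, and $\cC_z$ meets both $\cY$ and $\cS$.
\item[(c)] For any $z,x\in M$, infinitely many rays through $z$ meet $\cC_x$. If $z,x$ are spacelike, infinitely many of them meet $I^+(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x\ll c$. For $q\ne p$, let $y$ be the point of $\cS_{x,c}$ on $\ray qc$. If $y\le q$, then $a\le x\le q$ would put $x$ on $\ray aq$. So $y\in\seg qc$.

(b) A timelike curve from $a$ to $c$ meets $\cC_z$ at an event $w>z$ of $I(a,c)$. The ray $\ray zw$ meets $\cS_{z,c}$ after $w$, hence in $I^+(a)$, hence in $\cY$. Exchanging $a$ and $z$ gives $p\in\cS$ with $z\ll p$. The point of $\cS_{z,c}$ on $\ray pc$ precedes $p$, so it is not in $J^+(a)$. Being connected, $\cS_{z,c}$ meets $\cC_a$. Thus $\cC_z$ meets $\cS$.

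(c) If $z,x$ are causally related, every ray through $z$ meets $\cC_x$. Otherwise choose $c\gg z,x$. By (b), $\cS_{z,c}\cap I^+(x)$ is a nonempty open subset of $\cS_{z,c}$.
\end{proof}

\part{Main results and their proofs}

\section{Standard lightlikeness preservers}\label{standard}
We abbreviate $\phi(x)$ to $\hat x$. This section is devoted to the following result.

\begin{theorema}
Let $M$ be simple of dimension $n\ge3$, let $N$ be strongly causal, and let $\phi\colon M\to N$ preserve lightlikeness. Suppose that
\begin{equation}\label{good}
\hat a\not\sim\hat c\quad\text{for every timelike pair }(a,c).
\end{equation}
Then $\phi$ is standard outside the union of at most two closed achronal Lipschitz hypersurfaces. If $\phi$ is nondecreasing along rays, it is standard on $M$. If $N$ is cut-free, $\phi$ is standard on $M$ and injective.
\end{theorema}

Under these assumptions $\phi$ is injective on every ray. Indeed, given $x<y$ on a ray, take $z>y$ on another ray through $y$. Then $x\ll z$, so $\hat x\not\sim\hat z\sim\hat y$. Hence the image of a ray $\alpha$ lies on a unique ray $\hat\alpha$ of $N$.

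\subsection{The monotone case}

\begin{proposition}\label{monotone}
Under the assumptions of Theorem A, suppose that $\phi$ is increasing along every ray. Then $\phi$ is standard.
\end{proposition}

We divide the proof into claims.

\begin{claim}\label{distinct}
If $\alpha,\beta$ are distinct rays through $z$, then $\hat\alpha\ne\hat\beta$.
\end{claim}

\begin{proof}
Suppose that $\hat\alpha=\hat\beta$. Take $u\in\alpha$ and $v\in\beta$ before $z$. By symmetry we may assume $\hat u\le\hat v$. Take $w\in\alpha$ after $z$. Then $\hat u\le\hat v\le\hat w$ and $\hat u\sim\hat w$, so $\hat v\sim\hat w$. This contradicts \eqref{good}, since $v\ll w$.
\end{proof}

\begin{claim}
The mapping $\phi$ is continuous.
\end{claim}

\begin{proof}
For $x$ on a ray $\alpha$, say that $(\alpha,x)$ is a \emph{gap} if the supremum $U$ of $\{\hat u:u\in\alpha,\ u<x\}$ on $\hat\alpha$ is smaller than $\hat x$. Suppose that $(\alpha,x)$ is a gap. Let $y>x$ be lightlike to $x$ with $y\notin\alpha$, and let $\beta\ne\ray xy$ be a ray through $y$. We show that $(\beta,y)$ is a gap.

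By Claim \ref{distinct}, $U\ll\hat y$. Fix $u_0<x$ on $\alpha$, so that $u_0\ll y$. If $(\beta,y)$ is not a gap, there is $v<y$ on $\beta$ with $U\ll\hat v$ and $u_0\ll v$. Since $x\notin J^-(v)$ by Lemma \ref{target}(a), some $u\in\seg{u_0}x$ is lightlike to $v$. But $\hat u\le U\ll\hat v$, a contradiction.

Now let $\gamma$ be a ray that meets $I^+(x)$, and let $z\in\gamma\cap I^+(x)$. Choose $y\in\cS_{x,z}\setminus(\alpha\cup\gamma)$ and a ray $\beta$ through $y$ other than $\ray xy$ and $\ray yz$. Applying the above twice, we see that $(\gamma,z)$ is a gap. So the monotone function $\phi|_\gamma$ has uncountably many jumps, which is impossible. There are thus no gaps. Together with the dual statement, this shows that $\phi$ is continuous along every ray.

Let $V$ be a causally convex open neighborhood of $\hat z$. Moving from $z$ along two short null segments, we find $w_1\gg z$ with $\hat w_1\in V$. Dually we find $w_0\ll z$ with $\hat w_0\in V$. Causally related events are joined by at most two null segments, so $\phi$ preserves $\le$. Hence $\phi(I(w_0,w_1))\subset V$.
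\end{proof}

The remaining assertions are local. By continuity we may therefore assume that $N$ is simple. Choose affine parameters on all rays, and define continuous strictly increasing functions $g_\gamma$ by $\phi(\gamma(s))=\hat\gamma(g_\gamma(s))$. By Claim \ref{distinct}, $\phi(O_\gamma)\subset O_{\hat\gamma}$, and
\begin{equation}\label{tau}
\tau_{\hat\gamma}(\hat z)=g_\gamma(\tau_\gamma(z)),\qquad z\in O_\gamma .
\end{equation}

We will use the following construction. Let $\rho,\alpha$ be distinct rays through $z_0$. Choose rays $\beta$ and $\gamma$ that miss $z_0$ and meet $\rho$ and $\alpha$, respectively. Put $r_0=\tau_\gamma(z_0)$. The derivative of $\tau_\gamma$ along $\rho$ at $z_0$ is nonzero. So for $(z,r)$ near $(z_0,r_0)$, the ray joining $z$ to $\beta$ has a unique point $\Lambda(z,r)$ near $z_0$ at which $\tau_\gamma=r$. The mapping $\Lambda$ is smooth, $\Lambda(z,\tau_\gamma(z))=z$, and $\partial_r\Lambda(z_0,r_0)$ is a nonzero vector tangent to $\rho$. By Claim \ref{distinct}, the image rays define a smooth mapping $\hat\Lambda$ in $N$ in the same way. Continuity and \eqref{tau} give
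\begin{equation}\label{Lambda}
\phi(\Lambda(z,r))=\hat\Lambda(\hat z,g_\gamma(r)).
\end{equation}

\begin{claim}\label{smoothrays}
For every ray $\delta$, the function $g_\delta$ is smooth and its derivative has no zeros.
\end{claim}

\begin{proof}
Fix a parameter $u_0$, and choose $z_0\in O_\delta$ with $\tau_\delta(z_0)=u_0$. Apply the construction to distinct rays $\rho,\alpha$ through $z_0$ that miss $\delta(u_0)$. We may assume $\alpha(0)=z_0$. Put
\[
H(s,r)=\tau_\delta(\Lambda(\alpha(s),r)),\qquad K(S,R)=\tau_{\hat\delta}(\hat\Lambda(\hat\alpha(S),R)).
\]
These functions are smooth, and by \eqref{tau} and \eqref{Lambda},
\[
g_\delta(H(s,r))=K(g_\alpha(s),g_\gamma(r))
\]
near $(0,r_0)$. Since $\tau_\gamma$ is constant along $\alpha$, we have $\Lambda(\alpha(s),r_0)=\alpha(s)$. So $\partial_sH$ and $\partial_rH$ are, up to nonzero factors, the derivatives of $\tau_\delta$ along $\alpha$ and $\rho$ at the base point. Both are nonzero. Likewise $\partial_RK\ne0$, by Claim \ref{distinct}.

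If $g_\gamma$ is differentiable at $r$, it follows that $g_\delta$ is differentiable at $H(s,r)$, with
\begin{equation}\label{boot}
g_\delta'(H(s,r))\,\partial_rH(s,r)=\partial_RK(g_\alpha(s),g_\gamma(r))\,g_\gamma'(r).
\end{equation}
A monotone function is differentiable almost everywhere. So we can fix such an $r$, close enough to $r_0$ that $s\mapsto H(s,r)$ is a diffeomorphism onto a neighborhood of $u_0$. Then \eqref{boot} shows that $g_\delta$ is $C^{k+1}$ near $u_0$ whenever $g_\alpha$ is $C^k$, $k\ge0$. As $\delta$ and $u_0$ are arbitrary, induction shows that all these functions are smooth.

Suppose that $g_\delta'(u_0)=0$. For each $r$ near $r_0$ we can solve $H(s,r)=u_0$, and \eqref{boot} gives $g_\gamma'(r)=0$. This contradicts strict monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monotone}]
In the construction above, put $F(z,s)=\Lambda(z,\tau_\gamma(z)+s)$, so that $F(z,0)=z$. Let $\kappa$ be a smooth mapping with values near $z_0$ such that $\phi\circ\kappa$ is smooth. By \eqref{Lambda} and Claim \ref{smoothrays}, $(p,s)\mapsto\phi(F(\kappa(p),s))$ is smooth as well.

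Let $F_1,\dots,F_n$ correspond to $n$ choices of $\rho$ with linearly independent directions at $z_0$. Then
\[
\kappa(s_1,\dots,s_n)=F_n(\cdots F_2(F_1(z_0,s_1),s_2)\cdots,s_n)
\]
is a local diffeomorphism at $0$, and $\phi\circ\kappa$ is smooth. So $\phi$ is smooth.

By Claim \ref{smoothrays}, $d\phi$ maps future null vectors to future null vectors, so the pulled back metric equals $\lambda g$ for a function $\lambda$. By Claim \ref{distinct}, nonproportional null vectors have nonproportional images, so $\lambda>0$. Finally, $\phi$ maps rays into rays.
\end{proof}

\subsection{Proof of Theorem A}
For $x<y<z$ on a ray of $M$, the cyclic order of the images is recorded by
\[
\varepsilon(x,y,z)=t(\hat x,\hat y)+t(\hat y,\hat z)+t(\hat z,\hat x)\in\{1,-1\}.
\]

\begin{claim}
The function $\varepsilon$ is constant.
\end{claim}

\begin{proof}
Let $a\ll c$, and let $x\in\seg ap$ and $y\in\seg qc$ be lightlike, where $p,q\in\cS$. The pairs $(a,y)$, $(x,c)$, $(a,c)$ are timelike. By \eqref{good} and Lemma \ref{target}(c),
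\begin{align*}
t(\hat a,\hat x)+t(\hat x,\hat y)&=t(\hat a,\hat q)+t(\hat q,\hat y),\\
t(\hat x,\hat p)+t(\hat p,\hat c)&=t(\hat x,\hat y)+t(\hat y,\hat c),\\
t(\hat a,\hat q)+t(\hat q,\hat c)&=t(\hat a,\hat p)+t(\hat p,\hat c).
\end{align*}
Adding these gives $\varepsilon(a,x,p)=\varepsilon(q,y,c)$.

Two points $x,x_1\in\cX$ on different segments are spacelike. By Lemma \ref{diamond}(b), some point of $\cS_{x,c}$ is lightlike to $x_1$. This point is not $[x]$, so it lies in $\cY$. It follows that all the numbers $\varepsilon(a,x,[x])$ and $\varepsilon([y],y,c)$ have a common value $\varepsilon_{a,c}$.

If $c<c_1$ are lightlike, then $\cS_{a,c}$ and $\cS_{a,c_1}$ share a point on $\ray c{c_1}$, so $\varepsilon_{a,c}=\varepsilon_{a,c_1}$. Using two null segments, we get this for all $c_1\ge c$, and dually in the variable $a$. Any two timelike pairs lie in a common diamond, so $\varepsilon_{a,c}$ is constant. Finally, each triple $a<x<p$ on a ray has $p\in\cS_{a,c}$ for some $c\gg a$.
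\end{proof}

After reversing time in $N$ if necessary, we assume $\varepsilon=1$. For $x\le y$ define
\[
d(x,y)=\tfrac12\bigl(t(x,y)-t(\hat x,\hat y)\bigr)\in\{0,1,2\}.
\]
For lightlike $x<y$, we have $d(x,y)=0$ if $\hat x<\hat y$, and $d(x,y)=1$ if $\hat y<\hat x$.

\begin{claim}
There is a function $h\colon M\to\mathbb Z$ with $d(x,y)=h(y)-h(x)$ for all $x\le y$.
\end{claim}

\begin{proof}
We first show that $d(x,z)=d(x,y)+d(y,z)$ for $x<y<z$. Let $x\sim y\sim z$. If the three events lie on a ray, the identity follows from $\varepsilon=1$. Otherwise it follows from Lemma \ref{target}(c), applied in $M$ and in $N$.

If $x\ll y\sim z$, let $u$ be the point of $\cS_{x,y}$ on $\ray yz$. Then
\[
d(x,z)=d(x,u)+d(u,z)=d(x,u)+d(u,y)+d(y,z)=d(x,y)+d(y,z).
\]
If $y\ll z$, take $u\in\cS_{y,z}$. By the cases already treated, $d(x,z)=d(x,y)+d(y,u)+d(u,z)=d(x,y)+d(y,z)$.

Now fix $o\in M$ and put $h(x)=d(w,x)-d(w,o)$ for any $w\le x,o$. This does not depend on $w$, since any two choices have a common past.
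\end{proof}

The function $h$ is nondecreasing. Any two events lie in a diamond and $d\le2$, so $h$ takes at most three values. Let $\Sigma$ be the union of the boundaries of the future sets $\{h\ge k\}$. It is a union of at most two closed achronal Lipschitz hypersurfaces \cite[Proposition 6.3.1]{HE}. On the dense open set $\Omega=M\setminus\Sigma$, the function $h$ is locally constant. So Proposition \ref{monotone} applies to small simple subsets of $\Omega$, and $\phi$ is standard on $\Omega$.

This proves the first assertion of Theorem A. The second is Proposition \ref{monotone}.

\begin{claim}
If $N$ is cut-free, then $h$ is constant.
\end{claim}

\begin{proof}
Suppose not. Then there are $x\ll y$ in $\Omega$ with $h(x)<h(y)$. By Lemma \ref{sigma}, every event close to a point of $\cS_{x,y}$ is lightlike to an event close to $x$ and to an event close to $y$. Choosing it in $\Omega$, we obtain $u_0<u_1$ in $\Omega$, on a ray $\ell$, with $h(u_0)=k$ and $h(u_1)=k+1$ for some $k$. Let $z\in\seg{u_0}{u_1}$ be the point at which $h|_\ell$ changes its value. Reversing time in both $M$ and $N$ if necessary, we may assume $h(z)=k+1$.

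Choose $v_0<z$ on another ray through $z$, so close to $u_0$ that $v_0\in\Omega$ and $h(v_0)=k$. Then $\hat z<\hat v_0$. Also $\hat v_0\notin\hat\ell$, because $v_0\ll u_1$. So if $W<\hat z$ lies on $\hat\ell$, then $W\ll\hat v_0$.

The mapping $\phi$ is continuous at $v_0$, and $v_0$ is spacelike to $u_0$. Hence there is $v\ll v_0$ with $W\ll\hat v$, $h(v)=k$, and $v\notin J^-(u_0)$. Since $v\ll z$, some $u\in\seg{u_0}z$ satisfies $v\sim u$ and $v<u$. From $h(u)=h(v)$ we get $W\ll\hat v<\hat u$. This contradicts the achronality of $\hat\ell$.
\end{proof}

So for cut-free $N$ the mapping $\phi$ is increasing along rays, and hence standard. It is injective on rays. If $x\not\sim y$, choose $u\in\cC_x\cap\cC_y$ by Lemma \ref{diamond}(c). By Claim \ref{distinct}, $\hat x$ and $\hat y$ lie on distinct rays through $\hat u$, and they differ from $\hat u$. Hence $\hat x\ne\hat y$. The proof of Theorem A is complete.

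\subsection{A discontinuous example}
Discontinuous transformations of Einstein's cylinder that preserve null separation were found by Lester \cite{Le1}. The following example is of the same kind.

\begin{example}\label{einstein}
Let $M=N=\mathbb R\times S^{n-1}$ be the Einstein static universe. Events $(s,\theta)$ and $(s_1,\theta_1)$ are lightlike if and only if $|s-s_1|=\operatorname{dist}(\theta,\theta_1)<\pi$. Put
\[
\phi(s,\theta)=(s,\theta)\ \text{ for }s<0,\qquad \phi(s,\theta)=(s-\pi,-\theta)\ \text{ for }s\ge0 .
\]
Since $\operatorname{dist}(\theta,-\theta_1)=\pi-\operatorname{dist}(\theta,\theta_1)$, this surjection preserves lightlikeness. It is standard off the hypersurface $s=0$ and discontinuous at every point of it.
\end{example}

\section{Degenerate lightlikeness preservers}\label{degenerate}

\subsection{The two degenerate types}
Let $M$ be simple and $N$ strongly causal. The next example and the terminology are adapted from \cite{MS}.

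\begin{example}
Fix $r\in M$, and $R,B\in N$ with $\cC_R\cap\cC_B\ne\emptyset$. Send $r$ to $R$ and $M\setminus\cC_r$ to $B$. For each ray $\alpha$ through $r$, send $\alpha\setminus\{r\}$ to an arbitrarily chosen point of $\cC_R\cap\cC_B$. By Lemma \ref{target}(e), this mapping preserves lightlikeness.
\end{example}

\begin{definition}
A lightlikeness preserver $\phi\colon M\to N$ is of \emph{type $(\cC)$} if $\phi(M\setminus\{r\})\subset\cC_B$ for some $r\in M$ and $B\in N$. It is of \emph{type $(\ell)$} if it maps the complement of some ray into a ray.
\end{definition}

Neither type includes the other, already in Minkowski spacetime \cite{MS}.

\begin{theoremb}
Let $M$ be simple of dimension $n\ge4$, let $N$ be strongly causal, and let $\phi\colon M\to N$ preserve lightlikeness. Suppose that $\phi$ sends some timelike pair to a lightlike pair. Then $\phi$ is not standard on any nonempty open set, and $\phi(M)$ is covered by countably many light cones. If $N$ is cut-free, then $\phi$ is of type $(\cC)$ or of type $(\ell)$.
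\end{theoremb}

We postpone the proof to Section \ref{proofB}.

\subsection{Applications of Theorem B}

\begin{proof}[Proof of Theorem \ref{main1}]
If \eqref{good} holds, apply Theorem A. Otherwise apply Theorem B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Cover $M$ by countably many simple open sets on which $\phi$ preserves lightlikeness. On each of them, either Theorem A applies and $\phi$ is standard on a dense open subset, or Theorem B applies and $\phi$ is nowhere standard. Two sets that overlap must therefore be of the same kind. Since $M$ is connected, all are of the same kind. In the first case (1) holds, with $\Sigma$ the complement of the largest open set on which $\phi$ is standard. In the second case (2) holds.
\end{proof}

\section{Lightlikeness preservers on a diamond}\label{proofB}
In this section we prove Theorem B. Throughout, $M$ is simple of dimension $n\ge4$, $N$ is strongly causal, and $\phi\colon M\to N$ preserves lightlikeness. The symbols $\cS,\cX,\cY$ refer to the timelike pair $(a,c)$ under consideration.

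\subsection{A coloring lemma}
Call a function on $\cS$ \emph{rich} if it is not constant on the complement of any single point.

\begin{lemma}\label{coloring}
Let $f$ be a rich function on $\cS$. Let $\cX=\cX_0\sqcup\cX_1$ and $\cY=\cY_0\sqcup\cY_1$ be partitions such that, for all lightlike $x\in\cX$ and $y\in\cY$,
\begin{enumerate}
\item[(i)] $x\in\cX_0$ implies $y\in\cY_0$, and
\item[(ii)] $x\in\cX_1$ and $y\in\cY_0$ imply $f([x])=f([y])$.
\end{enumerate}
Then $\cX_0=\cY_0=\emptyset$ or $\cX_1=\cY_1=\emptyset$.
\end{lemma}

\begin{proof}
If $\cX_0=\emptyset\ne\cY_0$ or $\cY_1=\emptyset\ne\cX_1$, then (ii) and Lemma \ref{diamond}(a) show that $f$ is constant. So it is enough to derive a contradiction from the existence of $x_0\in\cX_0$ and $y_0\in\cY_1$.

\emph{Step 1: $f$ is constant on $T=\cS\setminus\{[x_0],[y_0]\}$.} Since $n\ge4$, the set $T$ is connected, and it suffices to show that $f$ is locally constant on $T$. For $p\in T$, let $u_p$ be the point of $\seg ap$ that is lightlike to $y_0$. It depends continuously on $p$, and $u_p\in\cX_1$ by (i).

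Fix $p\in T$ and put $u=u_p$. The events $u$ and $x_0$ are spacelike. By Lemma \ref{diamond}(b), $\cC_u$ separates the sphere $\cS_{x_0,c}$. That sphere has dimension at least $2$, so it meets $\cC_u$ in infinitely many points. Choose one of them, $v$, with $v\in\cY$ and $[v]\ne[y_0]$. Consider
\[
K=\cC_a\cap\cC_{y_0}\cap\cC_v\subset\cS_{a,y_0}.
\]
This compact set contains $u$. No two of $a,y_0,v$ are lightlike, so the rays joining a point of $K$ to them have linearly independent directions. By Lemma \ref{sigma}, $K$ is a manifold without boundary of dimension $n-3\ge1$.

For $w\in\cC_v\setminus\{v\}$, let $k(w)$ be the direction of $\ray vw$ at $v$. The mapping $k$ is continuous on $K$, and it is injective there by Lemma \ref{target}(e). It does not take the value $k(c)$ on $K$. Indeed, the only point of $\cC_a$ on $\ray vc$ is $[v]$, and $[v]\not\sim y_0$.

The directions $k(c),k(x_0),k(u)$ are distinct, so the null directions in their span form a circle. A compact manifold of positive dimension without boundary admits no continuous injection into a circle with a point removed. Hence there is $w\in K$ such that
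\[
k(c),\ k(x_0),\ k(u),\ k(w)\quad\text{are linearly independent.}
\]
Since $[y_0]\not\sim v$, we have $w\ne[y_0]$. So $w\in\cX$, and $w\in\cX_1$ by (i).

By Lemma \ref{sigma} and the implicit function theorem, for every $q\in T$ close to $p$ there is an event
\[
v_q\in\cC_c\cap\cC_{x_0}\cap\cC_{u_q}\cap\cC_w
\]
close to $v$. It lies in $\cY$, and in $\cY_0$ by (i). Now (ii) gives $f(q)=f([v_q])=f([w])$, which does not depend on $q$.

\emph{Step 2.} Let $e$ be the value of $f$ on $T$. As $f$ is rich, $[x_0]\ne[y_0]$ and $f$ differs from $e$ at both points. Let $y$ be the point of $\seg{[y_0]}c$ that is lightlike to $x_0$. Then $y\in\cY_0$. Take $p\in T$, and let $x\in\seg ap$ be lightlike to $y$. Since $f(p)\ne f([y])$, (ii) shows that $x\in\cX_0$. Step 1, applied to $x$ and $y_0$, shows that $f$ is constant on $\cS\setminus\{p,[y_0]\}$. Thus $f([x_0])=e$, a contradiction.
\end{proof}

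\subsection{Good pairs}
A timelike pair $(a,c)$ is \emph{good} if $\hat a\not\sim\hat c$. In that case $\hat p\ne\hat a,\hat c$ for $p\in\cS$, and we define
\[
f_a(p)=\ray{\hat a}{\hat p},\qquad f_c(p)=\ray{\hat c}{\hat p},\qquad p\in\cS .
\]
For $x\in\cX$ with $\hat x\sim\hat c$, we have $\hat x\ne\hat c$ because $\hat x\sim\hat a$. For such $x$, and for $y\in\cY$ with $\hat y\ne\hat c$, Lemma \ref{target}(b) gives
\begin{equation}\label{fc}
\ray{\hat c}{\hat x}=f_c([x]),\qquad\ray{\hat c}{\hat y}=f_c([y]).
\end{equation}

\begin{lemma}\label{spread}
Let $(a,c)$ be good, with $f_c$ rich. Then $\phi(\cX)\cap\cC_{\hat c}=\emptyset$ or $\phi(M\setminus\{a\})\subset\cC_{\hat c}$. Dually, if $f_a$ is rich, then $\phi(\cY)\cap\cC_{\hat a}=\emptyset$ or $\phi(M\setminus\{c\})\subset\cC_{\hat a}$.
\end{lemma}

\begin{proof}
Put $\cX_1=\{x\in\cX:\hat x\sim\hat c\}$ and $\cY_1=\{y\in\cY:\hat y=\hat c\}$, and let $\cX_0,\cY_0$ be the complements. Condition (i) of Lemma \ref{coloring} is clear. Condition (ii) holds for $f=f_c$ by \eqref{fc} and Lemma \ref{target}(b). If $\cX_1=\emptyset$, we are done. Otherwise
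\[
\phi(\cX)\subset\cC_{\hat c},\qquad\phi(\cY)=\{\hat c\}.
\]

Every event other than $a$ lies on a ray that meets $\cC_a$ and misses $a$, by Lemma \ref{diamond}(c). It therefore suffices to find, on each such ray $\rho$, an event $z$ with $\hat z=\hat c$. Let $u\in\rho\cap\cC_a$. Since $f_c$ is rich, there are $p_1,p_2\in\cS\setminus\ray au$ with $f_c(p_1)\ne f_c(p_2)$. Take $z>u$ on $\rho$, close to $u$. We claim that $\cC_z$ meets $\seg a{p_1}$, $\seg a{p_2}$, and $\cY$.

Let $u>a$. Then $u$ is spacelike to $p_i$, so $z\gg a$ and $z\notin J^+(p_i)$. Hence $\cC_z$ meets $\seg a{p_i}$. Also $z\notin J^+(c)$, so $z$ is in $I(a,c)$, or in $\cY$, or spacelike to $c$. In the first two cases $\cC_z$ clearly meets $\cY$. In the third, the dual of Lemma \ref{diamond}(b) shows that $\cS_{a,z}$ has a point outside $J^-(c)$, which comes after the point $p\in\cS$ on its ray through $a$. Then $p\ll z$, and $\cC_z$ meets $\seg pc$.

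Let $u<a$. Then $u\ll p_i$, so $z\ll p_i$. Moreover, $z$ is spacelike to $a$: it is outside $J^+(a)$ because it is close to $u$, and outside $J^-(a)$ by Lemma \ref{target}(a). Hence $\cC_z$ meets $\seg a{p_i}$, and it meets $\cY$ by Lemma \ref{diamond}(b).

This proves the claim. In particular, $\hat z\sim\hat c$. If $\hat z\ne\hat c$, then \eqref{fc} and Lemma \ref{target}(b) give $f_c(p_1)=\ray{\hat c}{\hat z}=f_c(p_2)$, a contradiction.
\end{proof}

Call an event $a$ \emph{wide} if there are infinitely many rays $\ray{\hat a}{\hat u}$ with $u\in\cC_a$, $\hat u\ne\hat a$. For a good pair $(a,c)$, this means that $f_a$ has infinite range, and it implies that $f_a$ is rich. By Lemma \ref{target}(d), $f_a$ has infinite range if and only if $f_c$ does. So if one endpoint of a good pair is wide, so is the other. We call a good pair \emph{thick} if its endpoints are wide and
\[
\phi(\cX)\cap\cC_{\hat c}=\emptyset=\phi(\cY)\cap\cC_{\hat a}.
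\]

\begin{lemma}\label{thick}
If there is a thick pair, then every timelike pair is good.
\end{lemma}

\begin{proof}
We first show that a thick pair $(a,c)$ satisfies
\begin{equation}\label{notcone}
\phi(J(a,c)\setminus\{r\})\not\subset\cC_B\quad\text{for all }r\in M,\ B\in N.
\end{equation}
Suppose that the inclusion holds. By duality we may assume $a\ne r$. Then $\hat a\sim B$, and $\hat a\ne B$ because $\phi(\cY)$ misses $\cC_{\hat a}$. Hence $f_a(p)=\ray{\hat a}B$ for all $p\in\cS\setminus\{r\}$, and $a$ is not wide. This proves \eqref{notcone}. In particular, $\phi$ is not of type $(\cC)$. By Lemma \ref{spread}, \emph{every good pair with a wide endpoint is thick}.

Let $(a,c)$ be thick and $b\in I(a,c)$. Each event of $\{b\}\cup\cY$ is lightlike to a point of $\cX$, so its image is not $\hat c$. If $\hat b\sim\hat c$, then $f_c([y])=\ray{\hat c}{\hat b}$ for all $y\in\cS_{b,c}\subset\cY$, and $f_c$ is constant. So $(b,c)$ is good, and hence thick. Dually $(a,b)$ is thick. Repeating the argument, we see that all events of $I(a,c)$ are wide and all timelike pairs in $I(a,c)$ are thick. By \eqref{notcone}, no nonempty open subset of $I(a,c)$ is mapped into a set $\cC_B$.

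Now let $x\ll y$ be arbitrary. Take $c_1\gg y,c$, and choose $b\in I(a,c)$ with $\hat b\not\sim\hat c_1$. Then $(b,c_1)$ is thick. Next take $a_1\ll x,b$, and choose $b_1$ in the nonempty open set $I(b,c_1)\cap I^+(y)$ with $\hat b_1\not\sim\hat a_1$. Then $(a_1,b_1)$ is thick. Since $x,y\in I(a_1,b_1)$, the pair $(x,y)$ is good.
\end{proof}

From now on we assume the hypothesis of Theorem B. By Lemma \ref{thick}, \emph{there is no thick pair}.

Suppose that $\phi$ is standard on a nonempty open set, and take $a\ll c$ with $J(a,c)$ inside it. Then $\phi$ sends timelike curves in $J(a,c)$ to timelike curves, and distinct rays through $a$ into distinct rays. So $(a,c)$ is thick, which is impossible. This proves the first assertion of Theorem B.

The other two assertions are clear for mappings of type $(\cC)$. We therefore also assume that \emph{$\phi$ is not of type $(\cC)$}.

Call a timelike pair $(a,c)$ \emph{separated} if no ray contains both $\hat a$ and $\hat c$. Separated pairs are good, and the converse holds if $N$ is cut-free.

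\begin{lemma}\label{separated}
Let $(a,c)$ be separated.
\begin{enumerate}
\item[(a)] Let $p,q\in\cS$ with $\hat p=\hat q=Q$. If $x\in\ray ap$ and $y\in\ray qc$ are lightlike, then $\hat x=Q$ or $\hat y=Q$.
\item[(b)] The set $\phi(\cS)$ is finite. If $N$ is cut-free, then $\phi$ is constant on $\cS\setminus\{p\}$ for some $p\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise Lemma \ref{target}(b) gives $\ray Q{\hat a}=\ray Q{\hat x}=\ray Q{\hat y}=\ray Q{\hat c}$.

(b) Suppose that $f_a$ and $f_c$ are both rich. By Lemma \ref{spread}, $\phi(\cX)$ misses $\cC_{\hat c}$ and $\phi(\cY)$ misses $\cC_{\hat a}$. In particular, no point of $\cX\cup\cY$ is mapped into $\phi(\cS)$. By (a) and Lemma \ref{diamond}(a), $\phi$ is injective on $\cS$. By Lemma \ref{target}(d), $f_a$ has infinite range. So $(a,c)$ is thick, a contradiction.

Thus $f_a$ or $f_c$ is constant off one point. The assertions now follow from Lemma \ref{target}(d) and (e).
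\end{proof}

\subsection{The case of a general target}
We show that $\phi(M)$ is covered by countably many light cones. Let $D\subset M$ be countable and dense. Let $E$ be the set of events whose images lie in none of the light cones with vertices in $\phi(D)$. Then every timelike pair $(a,c)$ with $a\in D$ and $c\in E$ is separated.

Let $G$ be the set of events that have a neighborhood whose image is covered by finitely many light cones. By second countability, $\phi(G)$ is covered by countably many light cones.

\begin{claim}
Let $c\in E$. If $z\ll c$, or if $z$ is spacelike to $c$, then $z\in G$.
\end{claim}

\begin{proof}
If $z\ll c$, choose $a\in D$ slightly in the chronological past of a point of $\cS_{z,c}$. Then $a\ll c$, and $a$ is spacelike to $z$. If $z$ is spacelike to $c$, choose $a\in D$ with $a\ll z,c$. In both cases Lemma \ref{diamond}(b) or its dual shows that every event near $z$ is lightlike to a point of $\cS_{a,c}$. The set $\phi(\cS_{a,c})$ is finite by Lemma \ref{separated}(b).
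\end{proof}

Consequently the events of $E\setminus G$ are pairwise lightlike, and their images lie on one ray. The sets $M\setminus E$, $G$, and $E\setminus G$ cover $M$, so the second assertion of Theorem B follows.

\subsection{The case of a cut-free target}
Let $N$ be cut-free. We must show that $\phi$ is of type $(\ell)$.

\begin{claim}
There is a good pair.
\end{claim}

\begin{proof}
Suppose not. Since $\phi$ is not of type $(\cC)$, there are $x,y$ with $\hat x\not\sim\hat y$. The nonempty set $V=I^+(x)\cap I^+(y)$ is mapped into $\cC_{\hat x}\cap\cC_{\hat y}$, where distinct points are not lightlike. Any two events of $V$ have a common chronological future in $V$, so $\phi$ has a constant value $B$ on $V$. Every event is in the chronological past of a point of $V$. Hence $\phi(M)\subset\cC_B$, a contradiction.
\end{proof}

Fix a good pair $(a,c)$. By Lemma \ref{separated}(b), $\phi$ has a constant value $Q$ on $\cS\setminus\{p\}$ for some $p\in\cS$. Put
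\[
\ell=\ray ap,\qquad m=\ray pc,\qquad F=\{z\in M:\hat z\not\sim Q\}.
\]

\begin{claim}
We have $p\in F\subset\ell\cup m$.
\end{claim}

\begin{proof}
Let $z\notin\ell\cup m$. Infinitely many rays through $z$ meet both $\cC_a$ and $\cC_c$. Indeed, if $z$ is causally related to $a$ or to $c$, then every ray through $z$ meets the corresponding cone, and Lemma \ref{diamond}(c) applies to the other one. If $z$ is spacelike to both, then infinitely many rays through $z$ enter $I^+(c)\subset I^+(a)$.

At most two of these rays meet $\ell\cup m$. By Lemma \ref{separated}(a), each of the others contains an event with image $Q$. So $z\notin F$.

If $\hat p=Q$, then $F=\emptyset$, which is excluded. So $\hat p\ne Q$, and $p\in F$ by Lemma \ref{target}(e).
\end{proof}

Since $\phi$ is not of type $(\cC)$, the set $F$ contains an event $x\ne p$. By duality we may assume $x\in\ell$.

\begin{claim}\label{last}
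We have $\phi(M\setminus(\ell\cup F))\subset L$, where $L=\ray Q{\hat c}$. Moreover, $\cC_x\setminus\ell$ is disjoint from $\ell\cup m$ and is mapped into $L\setminus\{Q\}$.
\end{claim}

\begin{proof}
Let $R$ be the set of $z\notin F$ with $\hat z\ne Q$, and put $\delta(z)=\ray Q{\hat z}$ for $z\in R$. By Lemma \ref{target}(b), $\delta$ takes equal values at lightlike points of $R$. An event outside $F$ that is lightlike to a point of $F$ belongs to $R$.

The only point of $m$ lightlike to $x$ is $p$. So $\cC_x\setminus\ell$ is disjoint from $\ell\cup m$, and it is contained in $R$. On a ray through $p$ other than $\ell$ and $m$, choose $u\ne p$, before $p$ if $p<x$ and after $p$ if $x<p$. Then $u\in R$, and $u$ is chronologically related to $x$. Hence every ray through $x$ meets $\cC_u$ at an event other than $x$. It follows that $\delta$ has the constant value $\delta(u)$ on $\cC_x\setminus\ell$.

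Let $z\notin\ell\cup F$. Infinitely many rays through $z$ meet $\cC_x$, and at most one of them meets $\ell$. So $z$ is lightlike to a point of $\cC_x\setminus\ell$. Thus $\hat z=Q$ or $\delta(z)=\delta(u)$. Taking $z=c$ gives $\delta(u)=L$.
\end{proof}

Suppose that $F$ contains a point of $m\setminus\{p\}$. The dual of Claim \ref{last} then shows that $M\setminus(m\cup F)$ is mapped into $\ray Q{\hat a}$. This set contains $\cC_x\setminus\ell$, so $\ray Q{\hat a}=L$. That contradicts $\hat a\not\sim\hat c$.

Therefore $F\subset\ell$, and Claim \ref{last} gives $\phi(M\setminus\ell)\subset L$. So $\phi$ is of type $(\ell)$, and Theorem B is proved.

\begin{thebibliography}{HKM}

\bibitem[Al]{Al} A.~D. Alexandrov, \emph{A contribution to chronogeometry}, Canad. J. Math. \textbf{19} (1967), 1119--1128.

\bibitem[CN]{CN} J.-L. Clerc and K.-H. Neeb, \emph{Orbits of triples in the Shilov boundary of a bounded symmetric domain}, arXiv:math/0511259.

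\bibitem[HE]{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem[HKM]{HKM} S.~W. Hawking, A.~R. King, and P.~J. McCarthy, \emph{A new topology for curved space-time which incorporates the causal, differential, and conformal structures}, J. Math. Phys. \textbf{17} (1976), 174--181.

\bibitem[Le1]{Le1} J.~A. Lester, \emph{Alexandrov-type transformations on Einstein's cylinder universe}, C. R. Math. Rep. Acad. Sci. Canada \textbf{4} (1982), 175--178.

\bibitem[Le2]{Le2} J.~A. Lester, \emph{A physical characterization of conformal transformations of Minkowski spacetime}, Ann. Discrete Math. \textbf{18} (1983), 567--574.

\bibitem[Lev]{Lev} A.~V. Levichev, \emph{The causal structure of a Lorentzian manifold determines its conformal geometry}, Dokl. Akad. Nauk SSSR \textbf{293} (1987), 1301--1305.

\bibitem[Ma]{Ma} D.~B. Malament, \emph{The class of continuous timelike curves determines the topology of spacetime}, J. Math. Phys. \textbf{18} (1977), 1399--1404.

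\bibitem[Mi1]{Mi1} E. Minguzzi, \emph{In a distinguishing spacetime the horismos relation generates the causal relation}, arXiv:0904.3263.

\bibitem[Mi2]{Mi2} E. Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. \textbf{22} (2019), article 3.

\bibitem[MS]{MS} M. Mori and P. \v{S}emrl, \emph{Optimal version of the fundamental theorem of chronogeometry}, arXiv:2406.18874.

\bibitem[Pe]{Pe} J. Peleska, \emph{A characterization for isometries and conformal mappings of pseudo-Riemannian manifolds}, Aequationes Math. \textbf{27} (1984), 20--31.

\bibitem[SS]{SS} C. de Seguins Pazzis and P. \v{S}emrl, \emph{Continuous space-time transformations}, arXiv:1502.01149.

\bibitem[Ze]{Ze} E.~C. Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. \textbf{5} (1964), 490--493.

\end{thebibliography}

\end{document}
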